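# One Action Signature Suffices: The Expressive Power of Logics for Epistemic Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baltag, Moss and Solecki study a language $\mathcal L(\Sigma)$ of epistemic programs for each finite action signature $\Sigma$, and its fragment $\mathcal L_1(\Sigma)$ without iteration. They translate $\mathcal L_1(\Sigma)$ into propositional dynamic logic (PDL) and leave open whether PDL is stronger. We construct one finite signature $\Sigma_u$ such that $\mathcal L_1(\Sigma_u)$ is exactly as expressive as PDL. The same signature is universal for actions. On serial models, every finite action model is equivalent to a program over $\Sigma_u$, and with iteration so is every recursively enumerable set of action models over finitely many atoms. On finite serial models, $\mathcal L(\Sigma_u)$ defines exactly the arithmetical properties invariant under bisimulation. We also answer the two questions of Baltag, Moss and Solecki on suspicion, and we show that the logic of all S5 actions is strictly weaker than PDL.

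## 1 Introduction

A logic of epistemic actions adds to epistemic logic some types of informational event, such as public or private announcements. In the framework of Baltag and Moss [3], these types form a finite Kripke frame $\Sigma$, called an *action signature*. Actions change what agents believe but never change the atomic facts. The language $\mathcal L_1(\Sigma)$ has these actions and common knowledge, and $\mathcal L(\Sigma)$ also has iteration of actions.

Baltag, Moss and Solecki [4] axiomatize $\mathcal L_1(\Sigma)$, translate it into PDL, and prove that its expressive power depends on $\Sigma$. They leave open whether PDL is stronger than their systems. They ask whether suspicion by outsiders, and then common knowledge of suspicion, add expressive power. They also suggest that every $\mathcal L(\Sigma)$ embeds in the modal iteration calculus.

Behind these problems is a general one. What can be said and done with epistemic actions, and does it take ever more types of action to do it? We construct a finite signature $\Sigma_u$, depending only on the finite set of agents, and prove the following.

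1. **Sentences.** On all models, $\mathcal L_1(\Sigma_u)$ and PDL have the same expressive power (Theorem 5.1). So every $\mathcal L_1(\Sigma)$ translates into $\mathcal L_1(\Sigma_u)$.
2. **Actions.** On serial models, every finite action model is equivalent to a program of $\mathcal L_1(\Sigma_u)$. Every recursively enumerable (r.e.) set of action models over finitely many atoms is equivalent to a program of $\mathcal L(\Sigma_u)$ (Theorem 5.2). Serial models include all S5 and KD45 models.
3. **Finite models.** On finite serial models, the programs with iteration-free preconditions compute exactly the r.e. bisimulation-invariant relations whose outputs refine their inputs. The sentences of $\mathcal L(\Sigma_u)$ define exactly the arithmetical bisimulation-invariant classes (Theorem 5.3).
4. **The familiar actions fall short.** Suspicion by outsiders adds expressive power to private announcements, and common knowledge of suspicion adds more. All of these, together with all S5 actions, remain weaker than PDL, even on S5 models (Theorems 6.2–6.4).

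**Contents of this paper.** Section 2 gives the definitions, and Section 3 defines $\Sigma_u$. Section 4 is the technical core. It shows how boundedly many types of action can store and edit unboundedly large numbers at the states of an arbitrary model. Section 5 derives the first three results. Section 6 proves the fourth, and depends only on Section 2.

**Comparison with other work.** Van Benthem, van Eijck and Kooi [6] show that PDL is closed under all action models, even those which change facts. Theorem 5.1 is a converse. It implies that their logic of communication and change has the same expressive power as one of the systems of [4]. In particular, factual change adds nothing to $\mathcal L_1(\Sigma_u)$, although it does add to public announcements with common knowledge [15, 17].

Iterated epistemic actions are known to be computationally strong. Miller and Moss [19] prove that satisfiability with iterated public announcements is $\Sigma^1_1$-complete. Bolander and Andersen [7], Aucher and Bolander [2], and Klein and Rendsvig [14] simulate machines by product update, the last two without factual change. We owe to this work the idea of keeping a machine configuration in the shape of a model. Those simulations start from a model built to represent a configuration. Ours has to work inside a model that it does not choose, and must then return a prescribed update of that model.

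Ardeshir and Ramezanian [1] and French, Hales and Tay [12] generate action models by learning operators, which build new actions out of old ones. Theorem 5.2 uses only composition, choice and iteration over a fixed finite set of action types.

## 2 Definitions

### 2.1 State models

Fix a finite nonempty set $\mathcal A$ of agents and a countable set of atoms. A *state model* $S$ has a relation $\to_A$ for each $A\in\mathcal A$ and a valuation. If $s\to_A t$, then $t$ is an *$A$-child*, or just a *child*, of $s$. A model is *serial* if every state has a child. It is a *partition model*, or S5 model, if every $\to_A$ is an equivalence relation.

For $\mathcal B\subseteq\mathcal A$, the sentence $\Diamond^*_{\mathcal B}\varphi$ says that some path of length $\ge0$, with labels in $\mathcal B$, leads to a $\varphi$-state. We put $\Diamond\varphi=\bigvee_A\Diamond_A\varphi$ and $\Diamond^*=\Diamond^*_{\mathcal A}$. Boxes are the duals.

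The *height* $\mathrm{ht}(s)\in\mathbb N\cup\{\infty\}$ is the supremum of the lengths of paths from $s$. We write $\mathsf{ht}\ge n$ for the sentence $\Diamond^n\mathit{true}$, and we use $\mathsf{ht}=n$ and $\mathsf{ht}\le n$ similarly. The following is standard, by induction on $m$.

**Fact 2.1.** Over a finite set of atoms, there are finitely many bisimulation classes of pointed models of height at most $m$. Each is defined by a modal sentence, and these sentences can be computed.

### 2.2 The languages $\mathcal L(\Sigma)$

An *action model* $E$ is a finite Kripke frame with a sentence $\mathrm{pre}(e)$ for each event $e\in E$. The *update product* $S\otimes E$ has the states $(s,e)$ with $s\models\mathrm{pre}(e)$. The valuation at $(s,e)$ is that of $s$, and $(s,e)\to_A(t,f)$ iff $s\to_At$ and $e\to_Af$. The *output* of the pointed action model $(E,e)$ on $(S,s)$ is $(S\otimes E,(s,e))$ if $s\models\mathrm{pre}(e)$. Otherwise there is no output.

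An *action signature* $\Sigma$ is a finite Kripke frame with an enumeration $\sigma_1,\dots,\sigma_n$ of its points, the *action types*. The sentences and programs of $\mathcal L(\Sigma)$ are
$$\varphi::=\mathit{true}\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box_A\varphi\mid\Box^*_{\mathcal B}\varphi\mid[\pi]\varphi,$$
$$\pi::=\mathit{skip}\mid\mathit{crash}\mid\sigma_i\psi_1\cdots\psi_n\mid\pi\cup\pi\mid\pi;\pi\mid\pi^*.$$
The *basic action* $\sigma_i\vec\psi$ denotes the action model on $\Sigma$ with $\mathrm{pre}(\sigma_j)=\psi_j$, pointed at $\sigma_i$. The other program constructs have their usual meanings as operations on input-output relations. The sentence $[\pi]\varphi$ says that $\varphi$ holds in all outputs of $\pi$. Up to bisimulation, this is the semantics of [4].

The language $\mathcal L_1(\Sigma)$ omits $\pi^*$. For a family $\mathcal K$ of signatures, $\mathcal L_1(\mathcal K)$ has the basic actions of all of them. A program of $\mathcal L(\Sigma)$ is *flat* if the sentences in its basic actions belong to $\mathcal L_1(\Sigma)$.

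By PDL we mean propositional dynamic logic with tests [13], whose atomic programs are the agents. This is the E-PDL of [6].

**Fact 2.2** ([3, 4, 6]).

1. Sentences of $\mathcal L(\Sigma)$ are invariant under bisimulation. On bisimilar inputs, a program has the same outputs up to bisimulation.
2. $(S\otimes E)\otimes E'\cong S\otimes E''$, where $E''$ is the product frame with $\mathrm{pre}(e,e')=\langle E,e\rangle\mathrm{pre}(e')$.
3. If $\varphi$ and the preconditions of $E$ are in PDL, one can compute a PDL sentence equivalent to $\langle E,e\rangle\varphi$, with no new atoms. Hence $\mathcal L_1(\Sigma)$ translates effectively into PDL.

We use part 1 without mention.

### 2.3 A normal form for PDL

Let $E$ be an action model, $e\in E$ and $F\subseteq E$. The sentence $\mathrm{reach}(E,e,F)$ holds at $s$ iff $s\models\mathrm{pre}(e)$ and some path in $S\otimes E$ leads from $(s,e)$ to a state $(t,f)$ with $f\in F$. If the preconditions are in PDL, this is expressible in PDL by Kleene's theorem. For $e\in F$ it is equivalent to $\mathrm{pre}(e)$. For $e\notin F$ we have
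$$\mathrm{reach}(E,e,F)\ \leftrightarrow\ \mathrm{pre}(e)\wedge\bigvee_{e\to_Af}\Diamond_A\,\mathrm{reach}(E,f,F).\tag{1}$$
A *normal form* is a sentence built from atoms and $\mathit{true}$ by Boolean connectives and $\mathrm{reach}$. The next lemma is the usual presentation of PDL by automata.

**Lemma 2.3.** Every PDL sentence is effectively equivalent to a normal form with no new atoms.

*Proof.* We use induction. For $\langle\pi\rangle\varphi$, take a finite automaton for $\pi;?\varphi$ whose letters are agents and tests. Let $E$ consist of the triples $(q,T,q')$ such that some possibly empty sequence of tests, with underlying set $T$, leads from $q$ to $q'$. The precondition of this triple is $\bigwedge T$. Put $(q,T,q')\to_A(r,T',r')$ when there is an $A$-transition from $q'$ to $r$. Let $F$ consist of the triples with $q'$ final. Then $\langle\pi\rangle\varphi$ is the disjunction of the sentences $\mathrm{reach}(E,(q,T,q'),F)$ with $q$ initial. ∎

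The *closure* $\Phi$ of a normal form $\varphi$ is the least set that contains $\varphi$, is closed under Boolean subsentences, and contains all $\mathrm{pre}(f)$ and $\mathrm{reach}(E,f,F)$ whenever it contains $\mathrm{reach}(E,e,F)$. It is finite. By (1) and induction it has the following property.

$(*)$ The truth values of the members of $\Phi$ at a state are determined by the truth values there of the atoms of $\varphi$ and of the sentences $\Diamond_A\psi$, for $A\in\mathcal A$ and $\psi\in\Phi$.

## 3 The signature $\Sigma_u$

We describe updates in the notation of the generalized arrow updates of Kooi and Renne [16]. An *arrow update* has finitely many *modes*, one of them initial, and a finite list of *rules*
$$(\mu,\varphi)\Rightarrow_{\mathcal B}(\nu,\psi).$$
Here $\mu,\nu$ are modes, $\varphi,\psi$ are sentences, and $\mathcal B\subseteq\mathcal A$. We omit conditions which are $\mathit{true}$, and we omit $\mathcal B$ when it is $\mathcal A$.

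The updated model consists of all pairs $(s,\mu)$, with the valuation of $s$. It has $(s,\mu)\to_A(t,\nu)$ iff $s\to_At$ and there is a rule as displayed with $A\in\mathcal B$, $s\models\varphi$ and $t\models\psi$. The output on $(S,s)$ is this model, pointed at $s$ in the initial mode. Our initial mode is always called $c$.

**Definition.** Let $N=\{1,\dots,20\}$. The action types of $\Sigma_u$ are the pairs $(I,O)$ with $I\subseteq N$ and $O\subseteq\mathcal A\times N$, in any fixed order. The arrows are
$$(I,O)\to_A(I',O')\quad\text{iff}\quad(A,r)\in O\text{ for some }r\in I'.$$

The test $?\varphi$ is available as a basic action. Let $O_1=\mathcal A\times\{1\}$. Give $(\emptyset,O_1)$ the precondition $\varphi$, give $(\{1\},O_1)$ the precondition $\mathit{true}$, give the other types $\mathit{false}$, and point at $(\emptyset,O_1)$. There is an output iff $\varphi$ holds, and it is bisimilar to the input by projection.

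Kooi and Renne convert arrow updates into action models. We need the resulting frame to be fixed.

**Lemma 3.1.** For every arrow update with at most 20 rules and with conditions in $\mathcal L_1(\Sigma_u)$, some program of $\mathcal L_1(\Sigma_u)$ has the same output, up to bisimulation, on every pointed model.

*Proof.* Number the rules. Define $\tau(s,\mu)=(I,O)$ as follows. We put $r\in I$ iff rule $r$ has target mode $\mu$ and its target condition holds at $s$. We put $(A,r)\in O$ iff rule $r$ has source mode $\mu$, its source condition holds at $s$, and its set of agents contains $A$.

Some Boolean combination $\chi_{\mu,\sigma}$ of the conditions says that $\tau(s,\mu)=\sigma$. Let $E$ be $\Sigma_u$ with the preconditions $\psi_\sigma=\bigvee_\mu\chi_{\mu,\sigma}$. The map $(s,\mu)\mapsto(s,\tau(s,\mu))$ is onto $S\otimes E$. It preserves valuations, and it preserves and reflects arrows. So its graph is a bisimulation. The required program is $\bigcup_\sigma(?\chi_{c,\sigma}\,;\sigma\vec\psi)$. ∎

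## 4 Computing with epistemic actions

**The ideas.** Suppose that each state could carry a number. Then any action model could be executed by a long sequence of very simple instructions (Lemma 4.1). Since actions cannot change atoms, we keep the numbers in the shape of the model. Each state receives new children, called *tags*. Below a tag lies a layered copy of the model, and the layers that have childless children spell out a binary word. A bounded number of rules suffices to edit this word (Lemma 4.3).

We must tell tags from the original states, whatever the original model looks like. For this we use a sentence that cannot hold both at a state and at one of its children. A state that has received a tag is therefore never mistaken for one. States of small height cannot receive tags, and they need a separate argument (Lemma 4.4).

### 4.1 Labelled models

A *labelled model* is a pointed model with a natural number at each state. We write $[b]$ for "the label is $b$". There are four kinds of *instruction*, with numerical parameters $a,b$.

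- $\mathrm{inc}(a,\theta)$ adds 1 to the label of every $[a]$-state satisfying $\theta$. Here $\theta$ is $\mathit{true}$, an atom, $\Diamond_A[b]$ or $\Diamond^*[b]$.
- $\mathrm{copy}(a)$ gives every $[a]$-state a *twin*, with the same valuation and with label $a+1$. There is an $A$-arrow from $x$ or its twin to $y$ or its twin iff $x\to_Ay$. The point does not move.
- $\mathrm{cut}_A(a,b)$ removes all $A$-arrows from $[a]$-states to $[b]$-states.
- $\mathrm{reject}(a)$ fails if the point has label $a$, and otherwise does nothing.

**Lemma 4.1.** From a pointed action model $(E,e)$ with PDL preconditions one can compute a finite sequence of instructions, with no new atoms, that behaves as follows. Started on any $(M,x)$ with all labels 0, it fails if $x\not\models\mathrm{pre}(e)$. Otherwise it produces a pointed model bisimilar to $(M\otimes E,(x,e))$.

*Proof.* States not reachable from the point have no effect on the reachable ones, and we ignore them. At each stage, the instructions so far give a bound on the labels.

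We can double all labels. For $a$ from the bound down to 1, perform $\mathrm{inc}(a,\mathit{true}),\dots,\mathrm{inc}(2a-1,\mathit{true})$. Regarding labels as bit strings, this appends a 0. We obtain two derived operations.

*Appending a truth value.* Let $L$ be a set of labels. To append the truth value of "some $A$-child has its label in $L$", first double. Then, for every old label $a$ and every $b\in L$, perform $\mathrm{inc}(2a,\Diamond_A[2b])$ followed by $\mathrm{inc}(2a,\Diamond_A[2b+1])$. A witness can only move from $2b$ to $2b+1$, so one of the two instructions detects it. The same method works for $\Diamond^*$. For an atom $p$, use $\mathrm{inc}(2a,p)$.

*Making copies.* Double, and perform $\mathrm{copy}(2a)$ for all old labels $a$. After $r$ repetitions, each state $y$ has copies $(y,i)$ for $i<2^r$, and $(y,i)\to_A(z,j)$ iff $y\to_Az$. The label of $(y,i)$ determines $i$ and the old label of $y$. The point has index 0.

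Call a sentence *recorded* if the current model is $M$ and the sentence holds exactly at the states whose labels lie in a known set. We show by induction that every normal form can be recorded without losing earlier records. Atoms and Boolean connectives are immediate.

Consider $\mathrm{reach}(D,d,F)$, where the preconditions of $D$ are recorded. Make more than $|D|$ copies, and identify the events of $D$ with distinct nonzero indices. Call $(y,f)$ *good* if $f\in D$ and $y\models\mathrm{pre}(f)$. Goodness is determined by the label. So we can cut all arrows except:

- those between states of index 0;
- those from states of index 0 to good states;
- those between good states which are arrows of $M\otimes D$.

Append the truth value of "a good state with index in $F$ is reachable". At a good $(y,f)$, this bit says whether $y\models\mathrm{reach}(D,f,F)$. Next, for each $A$ and $f$, append the truth value of "some $A$-child is good, has index $f$, and has that bit set". At $(y,0)$, this says whether $y\models\Diamond_A\mathrm{reach}(D,f,F)$. Finally cut the arrows from index 0 to the other indices. The reachable model is $M$ again, and $\mathrm{reach}(D,d,F)$ is recorded by (1).

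To finish, record the preconditions of $E$, using Lemma 2.3. Reject the labels at which $\mathrm{pre}(e)$ is false. Make at least $|E|$ copies, this time identifying $e$ with index 0, and cut all arrows except those of $M\otimes E$. ∎

### 4.2 Encoding counters

Fix $m\ge3$ and a number $k\in\{1,6\}$ of counters. A state is *low* if its height is at most $m$, and *high* otherwise. Define
$$\mathsf{flag}=\Diamond(\mathsf{ht}=0),\qquad\mathsf{zero}=\neg\mathsf{flag}\wedge\mathsf{ht}\ge1,\qquad\mathsf{one}=\mathsf{flag}\wedge\mathsf{ht}\ge2,$$
$$\mathsf{tag}=\mathsf{flag}\wedge\Box\neg\mathsf{flag}\wedge\mathsf{ht}\ge m,\qquad\mathsf{core}=\Diamond\mathsf{tag}.$$
Note that $\mathsf{core}$ implies $\neg\mathsf{tag}$. A model is *prepared* if no state of height exactly $m$ satisfies $\mathsf{tag}$. A serial model has no low states, so it is prepared.

Let $S$ be prepared. A *counter model over $S$* is a state model $M$ with a map $h$ from $M$ to the high states of $S$, and with natural numbers $n_0(x),\dots,n_{k-1}(x)$ for each $x\in M$. The *code* of $x$ is the infinite binary word $w(x)$ given by
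$$w(x)_{jk+i}=0\quad\text{iff}\quad j\le n_i(x)\qquad(j\ge0,\ 0\le i<k).$$
Every code begins with 0.

The model $\mathrm{Enc}(M)$ has five sorts of states.

1. The *core states* are those of $M$. The $A$-children of $x$ are its $A$-children in $M$, the low $A$-children of $h(x)$ in $S$, and the tags $(t,\#,w(x))$ with $h(x)\to_At$ and $\mathrm{ht}(t)\ge m$.
2. The *low states* are those of $S$, with their children from $S$.
3. The *tags* are the triples $(t,\#,w)$ with $\mathrm{ht}(t)\ge m$ and $w$ a code. For each $t\to_Au$, the tag has the $A$-child $(u,\dagger)$. It also has the $A$-child $(u,w)$ if $\mathrm{ht}(u)\ge2$.
4. The *cells* are the pairs $(t,\beta v)$ with $\mathrm{ht}(t)\ge1$, $\beta$ a bit and $v$ an infinite binary word. For each $t\to_Au$, the cell has the $A$-child $(u,v)$ if $\mathrm{ht}(u)\ge1$. It has the $A$-child $(u,\dagger)$ if $\beta=1$ or $\mathrm{ht}(t)=1$.
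5. The *leaves* $(t,\dagger)$ have no children.

Here $t,u$ range over $S$, and $\mathrm{ht}$ is computed in $S$. Core and low states keep their valuations. The other states take that of their first component.

**Lemma 4.2 (Reading).** The following hold in $\mathrm{Enc}(M)$.

1. A cell $(t,\beta v)$ satisfies $\mathsf{zero}$ iff $\mathrm{ht}(t)\ge2$ and $\beta=0$. It satisfies $\mathsf{one}$ iff $\mathrm{ht}(t)\ge2$ and $\beta=1$.
2. Tags satisfy $\mathsf{tag}$, core states satisfy $\mathsf{core}$, and low states satisfy neither.
3. If $k=1$, no cell or leaf reachable from a core state satisfies $\mathsf{tag}$ or $\mathsf{core}$.
4. If $j+3\le\mathrm{ht}(t)$, then $(t,\#,w)\models\Diamond^{j+1}\mathsf{zero}$ iff $w_j=0$.

*Proof.* (1) Every cell has a child. So $(t,\beta v)$ satisfies $\mathsf{flag}$ iff it has a leaf as a child, that is, iff $\beta=1$ or $\mathrm{ht}(t)=1$. It has a cell as a child iff $\mathrm{ht}(t)\ge2$.

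(2) A tag $(t,\#,w)$ has a leaf as a child. None of its children satisfies $\mathsf{flag}$, since $w_0=0$. It remains to find a path of length $m$ from the tag. If $\mathrm{ht}(t)>m$, take a path of length $m+1$ from $t$, and lift its first $m$ steps to cells. If $\mathrm{ht}(t)=m$, a longest path from $t$ has heights $m,m-1,\dots,0$, and it lifts to a path ending in a leaf.

Every high state has a child of height at least $m$. So every core state has a tag as a child. A low state generates the same submodel as in $S$. Since $S$ is prepared, neither it nor any of its children satisfies $\mathsf{tag}$.

(3) The reachable cells carry words $0^n1^\omega$. If such a cell satisfies $\mathsf{flag}\wedge\mathsf{ht}\ge m$, its word is $1^\omega$. It then has a cell child satisfying $\mathsf{flag}$, so it fails $\mathsf{tag}$. Leaves fail $\mathsf{tag}$ too. The children of cells are cells or leaves, so $\mathsf{core}$ also fails.

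(4) The states $j+1$ steps from the tag are leaves, and cells whose word is $w_jw_{j+1}\cdots$. A path of length $j+3$ from $t$ yields such a cell over a state of height at least 2. Now apply (1). ∎

**Lemma 4.3 (Writing).** Let $\theta,\theta'$ be sentences of $\mathcal L_1(\Sigma_u)$. There are programs of $\mathcal L_1(\Sigma_u)$, independent of $S$ and $M$, with the following outputs up to bisimulation.

1. $\mathrm{Start}$ takes $(S,s)$, for $s$ high, to $(\mathrm{Enc}(H),s)$. Here $H$ is the submodel of high states, $h$ is the inclusion, and all counters are 0.
2. Each of the following takes $(\mathrm{Enc}(M),x)$, for $x\in M$, to $(\mathrm{Enc}(M'),x)$. The sentences $\theta,\theta'$ are evaluated in $\mathrm{Enc}(M)$.
   - $\mathrm{Inc}_i(\theta)$: form $M'$ by adding 1 to $n_i$ at the $\theta$-states of $M$.
   - $\mathrm{Copy}(\theta)$: form $M'$ by giving each $\theta$-state of $M$ a twin with the same values of $h$ and of the counters, except that $n_0$ is larger by 1.
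   - $\mathrm{Cut}_A(\theta,\theta')$: form $M'$ by removing the $A$-arrows of $M$ from $\theta$-states to $\theta'$-states.
3. If $S$ is serial, $\mathrm{Stop}$ takes $(\mathrm{Enc}(M),x)$ to $(M,x)$.

*Proof.* By Lemma 3.1 it suffices to give arrow updates with at most 20 rules. Start has the modes $c,g,\dagger,0,\dots,k$ and the following $2k+6$ rules, where $j<k$:
$$c\Rightarrow c,\qquad c\Rightarrow(g,\mathsf{ht}\ge m),\qquad g\Rightarrow\dagger,\qquad g\Rightarrow(0,\mathsf{ht}\ge2),$$
$$j\Rightarrow(j+1,\mathsf{ht}\ge1),\qquad(j,\mathsf{ht}=1)\Rightarrow\dagger,\qquad k\Rightarrow(k,\mathsf{ht}\ge1),\qquad k\Rightarrow\dagger.$$
On reachable states, the required bisimulation sends $(t,c)$ to $t$, $(t,g)$ to $(t,\#,0^k1^\omega)$, $(t,j)$ to $(t,0^{k-j}1^\omega)$ for $j\le k$, and $(t,\dagger)$ to itself.

For part 2, let $W_i$ be the following $k+3$ rules. Their modes are $g$, $\mathit{id}$ and the residues modulo $k$.
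$$g\Rightarrow0,\qquad\mathit{id}\Rightarrow\mathit{id},\qquad j\Rightarrow j+1\ \ (j\ne i),$$
$$(i,\neg\mathsf{one})\Rightarrow i+1,\qquad(i,\mathsf{one})\Rightarrow(\mathit{id},\mathsf{ht}\ge1).$$
A state in mode $\mathit{id}$, or a leaf in any mode, is bisimilar to the original. For a word $v$, let $v^{(j)}$ result from changing to 0 the first 1, if any, at a position congruent to $i-j$ modulo $k$. We claim that the cell $(t,v)$ in mode $j$ is bisimilar to the cell $(t,v^{(j)})$. Write $v=\beta v'$. By Lemma 4.2(1), there are three cases.

- If $\mathrm{ht}(t)=1$, the children on both sides are the leaves over the children of $t$.
- If $\mathrm{ht}(t)\ge2$, $j=i$ and $\beta=1$, the leaves are dropped and the cell children enter mode $\mathit{id}$. This matches $v^{(j)}=0v'$.
- Otherwise all children are kept and enter mode $j+1$. This matches $v^{(j)}=\beta\,(v')^{(j+1)}$.

This proves the claim. So in mode $g$, a tag becomes the tag whose code has $n_i$ increased by 1.

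The update $\mathrm{Inc}_i(\theta)$ consists of $W_i$ and
$$c\Rightarrow(c,\neg\mathsf{tag}),\qquad(c,\neg\theta)\Rightarrow(\mathit{id},\mathsf{tag}),\qquad(c,\theta)\Rightarrow(g,\mathsf{tag}).$$
The update $\mathrm{Copy}(\theta)$ has a further mode $c'$ for the twins. It consists of $W_0$ and, for $\mu\in\{c,c'\}$,
$$\mu\Rightarrow(c,\neg\mathsf{tag}),\qquad\mu\Rightarrow(c',\mathsf{core}\wedge\theta),\qquad c\Rightarrow(\mathit{id},\mathsf{tag}),\qquad c'\Rightarrow(g,\mathsf{tag}).$$
The update $\mathrm{Cut}_A(\theta,\theta')$ consists of $c\Rightarrow(\mathit{id},\mathsf{tag})$, $\mathit{id}\Rightarrow\mathit{id}$, and
$$c\Rightarrow_{\mathcal A\setminus\{A\}}(c,\neg\mathsf{tag}),\qquad(c,\neg\theta)\Rightarrow(c,\neg\mathsf{tag}),\qquad c\Rightarrow(c,\neg\mathsf{tag}\wedge\neg(\mathsf{core}\wedge\theta')).$$
By Lemma 4.2(2), the sentences $\mathsf{tag}$ and $\mathsf{core}$ correctly classify the children of core states and of low states. So each update has the stated effect on the core and its tags, and leaves the low states unchanged.

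Finally, Stop has the single rule $c\Rightarrow(c,\neg\mathsf{tag})$. ∎

### 4.3 Preparing a model

We must alter the states of height $m$ so that none satisfies $\mathsf{tag}$, while keeping their original theories recoverable. We first make room by a pigeonhole argument, and then shift states into it, as in Hilbert's hotel.

**Lemma 4.4.** Let $\Phi$ be the closure of a normal form, and let $m\ge|\mathcal A||\Phi|+3$. There are a program $\mathrm{Prep}$ of $\mathcal L_1(\Sigma_u)$ and modal sentences $\psi^\circ$, for $\psi\in\Phi$, with the following property. For every model $S$ there is a prepared model $S'$, with the same submodel of high states, such that for all high $s$:

1. Prep takes $(S,s)$ to $(S',s)$, up to bisimulation.
2. For all $A$ and $\psi\in\Phi$, $s$ has a low $A$-child satisfying $\psi$ in $S$ iff it has a low $A$-child satisfying $\psi^\circ$ in $S'$.

*Proof.* Let $n=|\mathcal A||\Phi|+1$, so that $n\le m-2$. For $1\le j\le n$, a state has *kind $j$* if it satisfies $\mathsf{flag}\wedge\mathsf{ht}=j$. Let $K(t)$ be the set of kinds of the children of $t$.

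Our updates will only remove or add children of states of height $m$, and these children will have height at most $m-2$. So the heights of the old states do not change. Neither do the submodels generated by old states of height less than $m$.

*Making room.* Call $j$ *dispensable* at $t$ if every sentence $\Diamond_A\psi$, with $\psi\in\Phi$, that holds at $t$ has a witness not of kind $j$. At most $n-1$ witnesses are needed, so some $j$ is dispensable. By Fact 2.1, a modal sentence $\delta_j$ says that the height is $m$, that $K=\{1,\dots,n\}$, and that $j$ is dispensable. For $j=1,\dots,n$ in turn, apply the update
$$(c,\neg\delta_j)\Rightarrow c,\qquad c\Rightarrow(c,\text{not of kind }j).$$
This detaches the children of kind $j$ from the $\delta_j$-states. By $(*)$, no low state changes its truth values on $\Phi$. Afterwards no state of height $m$ has $K=\{1,\dots,n\}$.

*Shifting.* For $j=n,n-1,\dots,1$ in turn, apply the update
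$$c\Rightarrow c,\qquad\big(c,\ \mathsf{ht}=m\wedge K=\{1,\dots,j-1\}\big)\Rightarrow(\nu,\ \mathsf{ht}=m-1),\qquad\nu\Rightarrow\dagger,$$
$$\nu\Rightarrow(\nu',\mathsf{ht}\ge m-1-j),\qquad\nu'\Rightarrow(\nu',\mathsf{ht}\ge m-1-j).$$
We identify $(t,c)$ with $t$, and we discard what is not reachable from these states. If $u$ has height $m-1$, then $(u,\nu)$ has height exactly $j$ and satisfies $\mathsf{flag}$. So this update gives new children of kind $j$ to exactly the states of height $m$ with $K=\{1,\dots,j-1\}$.

Let Prep be the composition of these $2n$ updates, and let $S'$ be the result. The last update leaves no state of height $m$ with $K=\emptyset$. So each such state has a child satisfying $\mathsf{flag}$, and $S'$ is prepared.

Just before shift $j$, no state of height $m$ has $K=\{1,\dots,j\}$. For $j=n$ this is because we made room, and for $j<n$ it is due to shift $j+1$. Thus the states of height $m$ with $K=\{1,\dots,j\}$ in $S'$ are exactly those changed by shift $j$. No other shift changes them, and all their children of kind $j$ are new.

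For a pointed model $t$ of height at most $m$, define $t^-$ as follows. If the height is $m$ and $K(t)=\{1,\dots,j\}$ with $j\ge1$, detach the children of kind $j$. Otherwise let $t^-=t$. On old low states of $S'$, this undoes the shifting. So $t^-\models\psi$ iff $t$ satisfied $\psi$ in $S$, for $\psi\in\Phi$. The condition $t^-\models\psi$ is invariant under bisimulation over the atoms of $\Phi$. By Fact 2.1, it is defined by a modal sentence $\psi^\circ$. ∎

## 5 Expressive completeness theorems

### 5.1 Translation of PDL into $\mathcal L_1(\Sigma_u)$

**Theorem 5.1.** Every PDL sentence is effectively equivalent, on all state models, to a sentence of $\mathcal L_1(\Sigma_u)$. Hence $\mathcal L_1(\Sigma_u)$ and PDL have the same expressive power.

*Proof.* Let $\varphi$ be a normal form, with closure $\Phi$. We first remove the low states from the problem. Take new atoms $p_{A,\psi}$ for $A\in\mathcal A$ and $\psi\in\Phi$. Define PDL sentences $\psi'$, for $\psi\in\Phi$, by recursion. The translation fixes atoms and commutes with Boolean connectives. For $\mathrm{reach}(E,e,F)$, let $E'$ be $E$ with its preconditions translated. Then $\mathrm{reach}(E,e,F)'$ says at $x$ that, in the product with $E'$, some path leads from $(x,e)$ to a state $(y,f)$ such that

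- $f\in F$, or
- $y\models p_{A,\mathrm{reach}(E,f',F)}$ for some arrow $f\to_Af'$.

Given $S$ and any $m$, let $H$ be the submodel of high states. Make $p_{A,\psi}$ true at $y\in H$ iff $y$ has a low $A$-child satisfying $\psi$ in $S$. Then
$$(H,y)\models\psi'\quad\text{iff}\quad(S,y)\models\psi.\tag{2}$$
This follows by induction on $\psi$, splitting a path at its first low state if it has one.

The sentence $\varphi'$ does not depend on $m$. Apply Lemma 4.1 to a one-event action model with precondition $\varphi'$. We get a sequence of instructions that succeeds exactly when $\varphi'$ holds at the point. Now choose $m\ge|\mathcal A||\Phi|+3$ such that $m\ge a+4$ for every parameter $a$ in this sequence. Take $k=1$.

For high $s$, the program $\mathrm{Prep};\mathrm{Start}$ takes $(S,s)$ to $(\mathrm{Enc}(H),s)$, encoded over $S'$. We simulate the instructions with $n_0$ as the label. Translate $[a]$ by
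$$\Diamond(\mathsf{tag}\wedge\Diamond^{a+1}\mathsf{zero})\wedge\neg\Diamond(\mathsf{tag}\wedge\Diamond^{a+2}\mathsf{zero}).$$
By Lemma 4.2, among the states reachable from the core, this holds exactly at the core states with $n_0=a$. No arrow enters the core from outside it. So $\Diamond_A[b]$ and $\Diamond^*[b]$ have their intended meanings at core states.

Translate $p_{A,\psi}$ by $\Diamond_A(\neg\mathsf{tag}\wedge\neg\mathsf{core}\wedge\psi^\circ)$. This is correct by Lemma 4.4(2). It stays correct, since twins have the same low children and these are never cut.

With these translations, simulate $\mathrm{inc}(a,\theta)$, $\mathrm{copy}(a)$, $\mathrm{cut}_A(a,b)$ and $\mathrm{reject}(a)$ by
$$\mathrm{Inc}_0([a]\wedge\theta),\qquad\mathrm{Copy}([a]),\qquad\mathrm{Cut}_A([a],[b]),\qquad?\neg[a].\tag{3}$$
Let $\pi$ be the composition of the resulting programs. By Fact 2.1, some modal sentence $\varphi_{\mathrm{low}}$ agrees with $\varphi$ at low states. By Lemma 4.3 and (2), $\varphi$ is equivalent to
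$$(\mathsf{ht}\le m\wedge\varphi_{\mathrm{low}})\ \vee\ (\mathsf{ht}\ge m+1\wedge\langle\mathrm{Prep};\mathrm{Start};\pi\rangle\mathit{true}).$$
Every step is effective. The converse translation is Fact 2.2(3). ∎

### 5.2 Programs over $\Sigma_u$ are universal

**Theorem 5.2.** Let $X$ be an r.e. set of pointed action models whose preconditions are PDL sentences over a fixed finite set of atoms. There is a flat program of $\mathcal L(\Sigma_u)$ whose outputs on every serial pointed model are, up to bisimulation, exactly the outputs of the members of $X$. If $X$ is finite, the program can be taken in $\mathcal L_1(\Sigma_u)$.

Conversely, every flat program over any signature has the same outputs as some such set $X$.

*Proof.* For the converse, expand the program into a regular set of finite sequences of basic actions. Fact 2.2 turns each sequence effectively into a pointed action model with PDL preconditions.

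For the main assertion, take $m=3$ and $k=6$. All states of a serial model have infinite height. By Theorem 5.1, we may use any PDL sentence as a condition. Let $\mathsf{any}$ be the PDL program $\bigcup_AA$. At a core state, $n_i=n_j$ is expressed by
$$\langle\mathsf{any};?\mathsf{tag};\mathsf{any};(\mathsf{any}^6)^*\rangle\big(\Diamond^i\mathsf{zero}\wedge\Diamond^j\mathsf{zero}\wedge\neg\Diamond^{i+6}\mathsf{zero}\wedge\neg\Diamond^{j+6}\mathsf{zero}\big).$$
Indeed, the displayed program reaches leaves, where the conjunction fails, and for each $r$ it reaches cells carrying the code from position $6r$ on. At those cells, the conjunction says that $n_i=r=n_j$.

Define *registers* $z_i=n_i-n_5$ for $i\le4$. We can test whether a register is zero and whether two registers are equal. The program $\mathrm{Inc}_i(\mathit{true})$ adds 1 to $z_i$. Performing $\mathrm{Inc}_j(\mathit{true})$ for all $j\ne i$ subtracts 1 from $z_i$ and leaves the other registers unchanged.

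We use $z_0$ as the label. Each of $z_1,\dots,z_4$ will have the same value at all core states. The registers $z_1,z_2$ hold the parameters $a,b$ of an instruction. So we translate $[a]$ by $\mathsf{core}\wedge z_0=z_1$, and $[b]$ by $\mathsf{core}\wedge z_0=z_2$. We translate $\Diamond^*[b]$ by $\langle(\mathsf{any};?\neg\mathsf{tag})^*\rangle[b]$, which keeps the path in the core. There are finitely many atoms and agents, so (3) now gives *finitely many* programs which together carry out all instructions.

A *control program* is a finite nondeterministic automaton whose transitions are labelled by these programs, and by increments, decrements, zero tests and nonzero tests on $z_1,\dots,z_4$. By Kleene's theorem, it is equivalent to a flat program of $\mathcal L(\Sigma_u)$.

Two counters can simulate a Turing machine step by step [20]. So a control program can do the following, with $z_3,z_4$ as work space. It chooses any member of $X$ and computes its instruction sequence from Lemma 4.1. It then performs the instructions in order, each time first setting $z_1,z_2$ to the parameters. Call this program $\pi$. By Lemmas 4.1 and 4.3, $\mathrm{Start};\pi;\mathrm{Stop}$ is as required.

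If $X$ is finite, we instead write out the finitely many sequences and take their union. No iteration is needed. ∎

### 5.3 Finite models

Fix a finite set $P$ of atoms. A *$P$-model* is a finite pointed model in which all other atoms are false. We code $P$-models by numbers.

We say that $(T,t)$ *refines* $(S,s)$ if there is a relation $Z\subseteq T\times S$ with $tZs$ and the following property. Whenever $uZv$, the states $u,v$ have the same valuation, and each arrow $u\to_Au'$ is matched by an arrow $v\to_Av'$ with $u'Zv'$.

A program *computes* a relation $R$ from serial $P$-models to $P$-models if, for each serial $P$-model, the $P$-models $R$-related to it are exactly those bisimilar to one of its outputs.

**Theorem 5.3.**

1. A relation $R$ is computed by a flat program of $\mathcal L(\Sigma_u)$ iff $R$ is r.e., $R$ is invariant under bisimulation in both arguments, and $(T,t)$ refines $(S,s)$ whenever $(S,s)\,R\,(T,t)$.
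2. A class of serial $P$-models is definable among them by a sentence of $\mathcal L(\Sigma_u)$ iff it is arithmetical and invariant under bisimulation.

*Proof.* We use the well-known characteristic sentences of finite models (see [5]). Let $S$ be finite. After taking a quotient, assume that no two of its states are bisimilar. For each $u\in S$, compute a modal sentence $\delta_u$ that holds in $S$ only at $u$ and that includes the $P$-literals of $u$ as conjuncts. Put
$$\chi_v=\delta_v\wedge\Box^*\bigwedge_{u,A}\Big(\delta_u\to\big(\bigwedge_{u\to_Au'}\Diamond_A\delta_{u'}\big)\wedge\Box_A\bigvee_{u\to_Au'}\delta_{u'}\Big).$$
A $P$-model satisfies $\chi_v$ iff it is bisimilar to $(S,v)$.

(1) The conditions are necessary. The outputs of a flat program on a finite model can be enumerated, and each refines the input by projection.

Conversely, suppose that $(S,s)\,R\,(T,t)$, and compute a refinement relation $Z$. Let $E$ be the frame of $T$ with $\mathrm{pre}(u)=\bigvee\{\chi_v:uZv\}$. Add an event $e$ with precondition $\chi_s$, with the same outgoing arrows as $t$, and with no incoming arrows.

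Then $(E,e)$ has an output exactly on the $P$-models bisimilar to $(S,s)$. On such a model, the map sending $(y,u)$ to $u$ and $(y,e)$ to $t$ is a bisimulation into $T$. It clearly preserves arrows. If $(y,u)$ is a state, then $y$ is bisimilar to some $v$ with $uZv$. So the valuations agree, and each arrow from $u$ lifts first to $v$ and then to $y$. The same argument applies to $(y,e)$, using $tZs$.

As the pair ranges over $R$, these action models form an r.e. set. Apply Theorem 5.2.

(2) By simultaneous induction, the truth of a sentence and the output relation of a program are arithmetical on finite models. The step for $\pi^*$ is an existential quantifier over finite sequences of finite models. This gives necessity.

For sufficiency, we use the control programs from the proof of Theorem 5.2. We claim that for each arithmetical $Q\subseteq\mathbb N$, some sentence $\psi_Q$ holds at the core of an encoding with $z_1=n$ and $z_2=z_3=z_4=0$ iff $n\in Q$.

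If $Q$ is decidable, take $\langle\pi\rangle\mathit{true}$, where $\pi$ is a control program accepting $Q$. For complements, use negation. Suppose that $Q=\{n:\exists r\ \mathrm{pair}(n,r)\in Q'\}$, where $\mathrm{pair}$ is a computable pairing function. Then take $\langle\pi\rangle\psi_{Q'}$, where $\pi$ guesses $r$, puts $\mathrm{pair}(n,r)$ in $z_1$, and clears $z_2,z_3,z_4$. This proves the claim.

Now let $Q$ be the set of codes of members of the given class. Let $\rho$ be a control program that guesses the code $n$ of a serial $P$-model and performs the instructions testing its characteristic sentence. It then puts $n$ in $z_1$ and clears $z_2,z_3,z_4$. After Start, the possible final values of $z_1$ are the codes of the serial $P$-models bisimilar to the input. So $\langle\mathrm{Start};\rho\rangle\psi_Q$ defines the class. ∎

**Remark.** Seriality cannot simply be dropped from Theorems 5.2 and 5.3. Updates never increase height. So by Fact 2.1, the truth of every sentence of $\mathcal L(\Sigma)$ is decidable on finite acyclic models. On the other hand, an r.e. set of tests $?(\mathsf{ht}=n)$ can define an undecidable set of finite chains.

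**Endnotes.** Theorem 5.3(1) is a completeness theorem in the sense of Chandra and Harel [8]. The action model built there for a single pair is essentially that of van Ditmarsch and French [10]. Sentences of the modal iteration calculus define decidable classes of finite models [9]. So Theorem 5.3(2), with $P\ne\emptyset$, rules out the embedding suggested in [4]. That some signature rules it out is already implicit in the simulations of [2, 14].

## 6 Results on weaker signatures

In this section the agents are $A$ and $B$. We recall three kinds of signature from [3]. Let $\mathcal B$ be a group of *insiders*, and call the other agents *outsiders*. The type $\mathit{skip}$ has a loop for every agent and no other outgoing arrows.

- *Private announcement*, $\mathrm{Pri}^{\mathcal B}$, has the types $1$ and $\mathit{skip}$. Insiders have $1\to1$, and outsiders have $1\to\mathit{skip}$. Taking $\mathcal B=\mathcal A$ gives public announcements.
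- *Private announcement with suspicious outsiders*, $\mathrm{Prss}^{\mathcal B}_n$, has the types $1,\dots,n,1',\dots,n',\mathit{skip}$. Insiders have $i\to i'$ and $i'\to i'$. Outsiders have $i\to j$ and $i'\to\mathit{skip}$, for all $i,j\le n$.
- *Common knowledge of alternatives*, $\mathrm{Cka}^{\mathcal B}_n$, has the types $1,\dots,n$. Insiders have the identity relation and outsiders the total relation. With $n=2$ and preconditions $\varphi,\mathit{true}$, this is an announcement with common knowledge of suspicion.

Let $\mathbf{Pri}$ be the family of signatures of the first kind, $\mathbf{Prss}$ the family of the first two kinds, and $\mathbf{Cka}$ the family of all three. We prove that
$$\mathcal L_1(\mathbf{Pri})<\mathcal L_1(\mathbf{Prss})<\mathcal L_1(\mathbf{Cka})<\mathrm{PDL}.$$
The first two inequalities answer the closing questions of [4].

### 6.1 A general lemma

Let $\mathcal K$ be a class of finite frames that is closed under products and contains the one-point reflexive frame. Let $S$ be a model. Let $\mathcal T$ be a Boolean algebra of subsets of $S$ that contains the extensions of the atoms and is closed under $\Diamond_A$ and $\Diamond_B$.

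A *tame product* is a model $S\otimes E$, where the frame of $E$ is in $\mathcal K$ and the preconditions are given as sets $X_e\in\mathcal T$. A subset $Y$ of it is *tame* if every slice $Y_e=\{s:(s,e)\in Y\}$ is in $\mathcal T$.

**Lemma 6.1.** Suppose that $\Diamond^*_{\mathcal B}Y$ is tame for every $\mathcal B$ and every tame, bisimulation-closed subset $Y$ of a tame product. Then every sentence of $\mathcal L_1(\mathcal K)$ defines a member of $\mathcal T$ in $S$.

*Proof.* We may assume that all programs are basic actions. We show by induction that each sentence defines a tame set in every tame product. Atoms and Boolean connectives are immediate, and $\Diamond^*_{\mathcal B}$ is covered by the hypothesis. For an agent $D$, we have $(\Diamond_DY)_e=X_e\cap\bigcup_{e\to_Df}\Diamond_DY_f$.

Consider $\langle\sigma_i\vec\psi\rangle\varphi$. The updated model is a product of $S$ with the frame $E\times\Sigma$, where the precondition of $(e,\sigma_j)$ is the $e$-slice of $\psi_j$. By induction, this is a tame product. The $e$-slice of our sentence is the $(e,\sigma_i)$-slice of $\varphi$ there, which is in $\mathcal T$ by induction. Finally, $S$ itself is a tame product. ∎

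When checking the hypothesis, we write $R=\Diamond^*_{\mathcal B}Y$. Twice we shall use induction on the strongly connected components $C$ of $E$, assuming that $R_f\in\mathcal T$ for all $f\notin C$ reachable from $C$. For $e\in C$, put
$$Z_e=Y_e\cup\Big(X_e\cap\bigcup\{\Diamond_DR_f:D\in\mathcal B,\ e\to_Df,\ f\notin C\}\Big).$$
Then $Z_e\in\mathcal T$. Let $\mathcal B'$ be the set of agents in $\mathcal B$ that have an arrow inside $C$. For $e\in C$ we have:

$(**)$ $(s,e)\in R$ iff some $\mathcal B'$-path in the product, with all its events in $C$, leads from $(s,e)$ to a state $(t,f)$ with $t\in Z_f$.

In the models below, atoms that are not mentioned are false everywhere.

### 6.2 $\mathcal L_1(\mathbf{Prss})$ is more expressive than $\mathcal L_1(\mathbf{Pri})$

We adapt the idea used in [6] to separate relativized common knowledge from public announcements. Let $\alpha$ be the basic action of type 2 in $\mathrm{Prss}^{\{B\}}_2$ with precondition $p\wedge\Box_Ap$ at $1,1'$, precondition $p$ at $2,2'$, and $\mathit{true}$ at $\mathit{skip}$.

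**Theorem 6.2.** The sentence $\chi=\langle\alpha\rangle\Diamond_A^*\Box_B\Box_Ap$ is not equivalent to any set of sentences of $\mathcal L_1(\mathbf{Pri})$.

*Proof.* Let $S$ have the states $b$ and $x_i$, for $i\in\mathbb N\cup\{\infty\}$. The atom $p$ fails only at $b$. The relation $\to_B$ is total. There are $A$-arrows from $b$ to every state and from each $x_i$ to itself. For $i\ge1$, there are also $A$-arrows from $x_i$ to $x_{i-1}$ and to $b$. Here $\infty-1=\infty$.

The sentence $p\wedge\Box_Ap$ holds only at $x_0$. After $\alpha$, the state $(x_0,1)$ satisfies $\Box_B\Box_Ap$, and it is $A$-reachable from $(x_i,2)$ for all finite $i$. From $(x_\infty,2)$, only that state itself is $A$-reachable, and $(x_\infty,2)\to_B(x_\infty,2')\to_A(b,\mathit{skip})$. So $\chi$ holds at $x_i$ iff $i$ is finite.

Let $\mathcal T$ consist of the sets $V$ such that, for all large finite $i$, $x_i\in V$ iff $x_\infty\in V$. It has the required closure properties. Let $\mathcal K$ consist of the frames in which each agent's relation is an idempotent function. This class contains $\mathbf{Pri}$ and is closed under products.

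We check the hypothesis of Lemma 6.1. We have $R=Y\cup\bigcup_{D\in\mathcal B}\Diamond_DR$. Since $\to_B$ is total in $S$, the slice $(\Diamond_BR)_e$ is $\emptyset$ or $X_e$. So we may assume that $A\in\mathcal B$. Next, $(\Diamond_AR)_e=X_e\cap\Diamond_AR_f$, where the $A$-successor $f$ of $e$ has an $A$-loop. So it suffices to show that $R_e\in\mathcal T$ when $e\to_Ae$.

If $b\in X_e$, all states $(x_i,e)$ with $i\ge1$ are mutually $A$-reachable through $(b,e)$. So $R_e$ agrees with $\emptyset$ or $X_e$, except possibly at $x_0$.

If $b\notin X_e$, all states with event $e$ are bisimilar. They satisfy the same atoms and have the same $B$-children. Each has an $A$-child, and all their $A$-children have event $e$. Since $R$ is closed under bisimulation, $R_e$ is $\emptyset$ or $X_e$.

By Lemma 6.1, a sentence of $\mathcal L_1(\mathbf{Pri})$ true at $x_i$ for all finite $i$ is true at $x_\infty$. The theorem follows. ∎

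### 6.3 $\mathcal L_1(\mathbf{Cka})$ is more expressive than $\mathcal L_1(\mathbf{Prss})$

Let $\beta$ be the basic action of type 1 in $\mathrm{Cka}^{\{A\}}_2$ with preconditions $p,\neg p$. In this action, $B$ sees $A$ learn whether $p$. The closest earlier result is Kuijer's separation of arrow updates with common knowledge from relativized common knowledge [18].

**Theorem 6.3.** The sentence $\langle\beta\rangle\Diamond^*q$ is not equivalent to any sentence of $\mathcal L_1(\mathbf{Prss})$, even on partition models.

*Proof.* Let $S=\mathbb N\times\{0,1\}$. The $B$-classes are the sets $\{(0,d)\}$ and $\{(2n+1,d),(2n+2,d)\}$. The $A$-classes are the sets
$$\{(4n,d),\ (4n+1,d),\ (4n+2,1-d),\ (4n+3,1-d)\}.$$
Let $p$ hold at $(n,d)$ iff $n\equiv0,1\pmod4$, and let $q$ hold only at $(0,0)$. The action $\beta$ splits the $A$-classes into the pairs $\{(2n,d),(2n+1,d)\}$, leaving two disconnected chains. So our sentence holds exactly at the $p$-states with $d=0$.

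Let $\mathcal T$ consist of the sets that differ finitely from one of $\emptyset$, $\|p\|$, $\|\neg p\|$ and $S$. Our sentence does not define a member of $\mathcal T$. Every equivalence class is finite, and all but two meet both $\|p\|$ and $\|\neg p\|$. So $\mathcal T$ is closed under $\Diamond_A$ and $\Diamond_B$.

Let $\mathcal K$ consist of the frames in which each agent's relation, restricted to any strongly connected component, is empty or total. This class contains $\mathbf{Prss}$. It is closed under products, since a component of a product projects into components of the factors.

Fix a component $C$, and put $X=\bigcup_{e\in C}X_e$ and $Z=\bigcup_{e\in C}Z_e$. Let $W$ be the set of states from which a $\mathcal B'$-path inside $X$ leads to $Z$. By $(**)$ and totality,
$$R_e=Z_e\cup\Big(X_e\cap\bigcup_{D\in\mathcal B'}\Diamond_DW\Big).$$
It remains to show that $W\in\mathcal T$. If $\mathcal B'=\emptyset$, then $W=Z$. If $\mathcal B'=\{D\}$, then $W=X\cap\Diamond_DZ$. For $\mathcal B'=\{A,B\}$ there are three cases.

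- If $X$ is finite, so is $W$.
- If $X$ is cofinite, then $W$ is finite or cofinite, because each set $\{(n,d):n\ge4r\}$ is connected.
- If $X$ differs finitely from $\|p\|$ or $\|\neg p\|$, then beyond some level its connected components are pairs $\{(2n,d),(2n+1,d)\}$. The set $Z$ is finite or is cofinite in $X$. So $W$ differs finitely from $Z$.

Lemma 6.1 now applies. ∎

The same separation holds if we allow only announcements with common knowledge of suspicion. On this model, $\beta$ has the effect of two such actions, about $p$ and about $\neg p$, followed by the public announcement of $\Box_Ap\vee\Box_A\neg p$.

### 6.4 PDL is more expressive than the logic of all S5 actions

Call a frame *locally reflexive* if each agent's relation, restricted to any strongly connected component, is empty or reflexive. Let $\mathbf{Ref}$ be the class of these frames. As before, it is closed under products. It contains $\mathbf{Cka}$ and all reflexive frames. So $\mathcal L_1(\mathbf{Ref})$ includes the action model logic with common knowledge of [11], whose action models have equivalence relations.

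**Theorem 6.4.** The PDL sentence $\delta=\langle(A;?\neg p;B;?p)^*\rangle q$ is not equivalent to any set of sentences of $\mathcal L_1(\mathbf{Ref})$, even on partition models.

*Proof.* Let $i,j$ range over $\mathbb N\cup\{\infty\}$. The states of $S$ are the triples $(i,j,+)$ with $i\ge j-1$, and the triples $(i,j,-)$ with $j\ge i-1$. Two states are $A$-related if they have the same $i$, and $B$-related if they have the same $j$. The atom $p$ holds at the states with sign $+$, and $q$ holds only at $(0,0,+)$.

For finite $i\ge1$, we have $(i,i,+)\to_A(i,i-1,-)\to_B(i-1,i-1,+)$. So $\delta$ holds at $(i,i,+)$ for all finite $i$. From $(\infty,\infty,+)$, the program in $\delta$ can only go to $(\infty,\infty,-)$ and back. So $\delta$ fails there.

The *$r$-type* of $(i,j,\varepsilon)$ is $(\min(i,r),\min(j,r),\varepsilon)$. Let $\mathcal T$ consist of the sets in which, for some $r$, membership depends only on the $r$-type. We need two observations.

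(a) *The set of $r$-types in the $A$-class of a state depends only on its $(r+1)$-type.* Indeed, for every $i\ge r+1$, this set consists of $(r,r,-)$ and the types $(r,j,+)$ with $j\le r$. The same holds for $B$ by symmetry. So $\mathcal T$ is closed under $\Diamond_A$ and $\Diamond_B$.

(b) *The states of each $r$-type form a connected set.* If one coordinate of the type is below $r$, they all lie in a single equivalence class. For the other two types, use the paths
$$(i,j,+)\to_B(\infty,j,+)\to_A(\infty,\infty,+),\qquad(i,j,-)\to_A(i,\infty,-)\to_B(\infty,\infty,-).$$

Fix a component $C$. Choose $r$ such that $X_e$ and $Z_e$ depend only on $r$-types, for all $e\in C$. We use $(**)$. If $\mathcal B'=\emptyset$, then $R_e=Z_e$. If $\mathcal B'=\{D\}$, then membership of $s$ in $R_e$ depends only on the $r$-type of $s$ and the $r$-types in its $D$-class. So $R_e\in\mathcal T$ by (a).

If $\mathcal B'=\{A,B\}$, every $e\in C$ has loops for both agents. By (b), states $(s,e)$ and $(s',e)$ are then mutually reachable whenever $s,s'$ have the same $r$-type. Again $R_e\in\mathcal T$.

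By Lemma 6.1, a sentence of $\mathcal L_1(\mathbf{Ref})$ true at $(i,i,+)$ for all finite $i$ is true at $(\infty,\infty,+)$. The theorem follows. ∎

So the hierarchy of action signatures has a greatest level, and that level is PDL. Reflexive actions, in which no agent ever rules out the actual event, do not reach it. We have not tried to make $\Sigma_u$ small. Which signatures reach the greatest level, and is this decidable? And on partition models, does one S5 signature already have the expressive power of all of them?
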